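\documentclass[a4paper,10pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{enumitem}
\setlist[enumerate,1]{label=(\alph*),itemsep=2pt,topsep=3pt}
\numberwithin{equation}{section}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{miniremark}[theorem]{}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbf{R}}
\newcommand{\HM}{\mathscr{H}}
\newcommand{\Per}{\mathcal{P}}
\newcommand{\Def}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\restrict}{\mathbin{\llcorner}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title{Bubbling of boundaries with almost locally constant\\
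anisotropic mean curvature and degenerating ellipticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\phi_h$ be elliptic integrands on $\R^{n+1}$, not necessarily even, that converge to an arbitrary convex integrand $\phi$. We consider possibly singular sets of bounded perimeter whose mean $\phi_h$-curvature is asymptotically \emph{locally} constant outside a part of the boundary of vanishing capacity. No smallness is required on that part. We prove that every accumulation point is a signed sum of disjoint or nested $\phi$-Wulff shapes, whose radii may differ. For norms this characterizes the accumulation points. If the $n$-th powers of the curvatures are equi-integrable, the boundaries also converge in the Hausdorff distance. These results weaken the hypothesis and strengthen the conclusion of a recent theorem of Santilli.
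\end{abstract}

\section{Introduction}

Let $N=n+1\ge2$. An \emph{integrand} is a convex, positively $1$-homogeneous function $\phi:\R^N\to\R$ that is positive away from the origin. Norms are the even integrands. The $\phi$-perimeter of a set $E$ with exterior normal $\nu_E$, and the Wulff body of $\phi$, are
\[
\Per_\phi(E)=\int_{\partial^*E}\phi(\nu_E)\ud\HM^n,\qquad
W=W^\phi=\{x: x\cdot\nu\le\phi(\nu)\text{ for all }\nu\}.
\]
By the Wulff theorem (cf.\ \cite{Taylor}), the bodies $c+rW$ with $r>0$ minimize $\Per_\phi$ at fixed volume. We call $c+rW$ a \emph{Wulff shape of radius $r$} for every $r\neq0$, so that negative radii give point reflections of $W$.

If $\phi$ is smooth and elliptic, the critical points of $\Per_\phi$ at fixed volume have constant mean $\phi$-curvature. Smooth connected ones are Wulff shapes \cite{HLMG}. Among sets of finite perimeter one finds finite unions of equal Wulff shapes; see \cite{DM} for the Euclidean norm and \cite{DKS} for elliptic norms. Sets with almost constant mean curvature are studied in \cite{CM,JN} in the Euclidean case. Sharp estimates for the distance to a single Wulff shape of a fixed anisotropy are obtained in \cite{SP}.

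Delgadino, Maggi, Mihaila and Neumayer \cite{DMMN} let the norms $\phi_h$ vary and converge to an arbitrary, for instance crystalline, norm $\phi$. They proved bubbling for uniformly mean convex smooth sets, provided the curvature converges in $L^2$ faster than the ellipticity degenerates. Santilli \cite[Theorem 4.3]{San} dispensed with mean convexity, smoothness and any rate. He showed that if the sets $E_h$ have bounded diameter and perimeter, and
\begin{equation}\label{eq:Ln}
\|H^{\phi_h}_{E_h}-\lambda\|_{L^n(\partial^*E_h)}\to0\quad\text{for some }\lambda>0,
\end{equation}
then a subsequence of translates converges in measure to a finite union of Wulff shapes of radius $n/\lambda$ with disjoint interiors.

In these results the curvature is compared with one constant on the whole boundary. Alexandrov's theorem, however, applies to each component of the boundary separately, and a thin neck between two components transmits almost no force, whatever its curvature. This suggests the following problem.
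\begin{quote}\itshape
Suppose the mean $\phi_h$-curvature of $E_h$ is only close to a locally constant function, after a part of $\partial E_h$ of small capacity has been discarded. Which sets are accumulation points of $E_h$?
\end{quote}

We answer this question for the \emph{admissible} sets defined in \ref{tame}. They include all bounded $C^2$ domains and all the singular sets considered in \cite{San}. Writing $\nabla^\top$ for the tangential gradient, we define the deficit
\begin{equation}\label{eq:deficit}
\Def_\phi(E)=\inf_{f,\eta}\int_{\partial E}\Bigl[\eta\bigl(|H^\phi_E-f|+|\nabla^\top f|\bigr)+(1-\eta)+|\nabla^\top\eta|\Bigr]\ud\HM^n,
\end{equation}
where $f,\eta\in C^1(\R^N)$ and $0\le\eta\le1$. The last two terms bound the $1$-capacity in $\partial E$ of the set $\{\eta=0\}$, where the curvature is arbitrary.

\begin{theorem}[cf.\ Theorem \ref{thm:main}]\label{thm:intro1}
Suppose the elliptic integrands $\phi_h$ converge pointwise to an integrand $\phi$, and the sets $E_h$ are $\phi_h$-admissible with
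\[
\sup_h\HM^n(\partial E_h)<\infty\qquad\text{and}\qquad\Def_{\phi_h}(E_h)\to0.
\]
Then, along a subsequence, $\one_{E_h}\to\sum_i\sign(r_i)\one_{c_i+r_iW}$ in $L^1_{\rm loc}$. Here $\sum_i|r_i|^n<\infty$, and any two of the Wulff shapes $c_i+r_iW$ are nested or have disjoint interiors.
\end{theorem}

We have $\Def_\phi(E)\le\|H^\phi_E-\lambda\|_{L^1}$, so Theorem \ref{thm:intro1} contains the theorem of \cite{San}; see Remark \ref{rem:constant}. The new hypothesis is much weaker than convergence to a constant in any $L^p$. For $n\ge2$, it holds for two Wulff shapes of different radii joined by a suitable thin tube, even if the total mean curvature $\int|H|$ of the tube diverges. For norms, the description of the limits has a converse (Remark \ref{rem:converse}). The area bound cannot be dropped, and small capacity cannot be replaced by small area (Remark \ref{rem:sharp}).

Under the original hypothesis \eqref{eq:Ln} we obtain a stronger conclusion.

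\begin{theorem}[cf.\ Theorem \ref{thm:hausdorff}]\label{thm:intro2}
Suppose in addition that the sets $E_h$ lie in a fixed ball and that the functions $|H^{\phi_h}_{E_h}|^n$ are equi-integrable. Then there are finitely many Wulff shapes, and $\partial E_h$ converges to the union of their boundaries in the Hausdorff distance.
\end{theorem}

The proof in \cite{San} follows \cite{MR,JN} and studies the distance function from $\partial E_h$. Under our hypothesis this function is useless, because tiny holes and sheets of a different curvature interfere with it. Instead we cut $\partial E_h$ along short level sets of $f$ and $\eta$, and attach a winding number to each piece. We view the level sets of the winding number from the inside along finitely many directions. The first sheet met in a given direction satisfies an inequality in divergence form, which is stable under $L^1$ errors and involves no ellipticity constant. The argument of Montiel and Ros is applied only afterwards, to regularizations of the limit set.

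Several ingredients come from earlier work. Height functions of first sheets are treated as viscosity supersolutions by Sch\"atzle \cite{Schaetzle}. Calibrated distance functions are the basis of the crystalline flow of Chambolle, Morini and Ponsiglione \cite{CMP}. Counting bubbles by the volume of tubular neighbourhoods is taken from \cite{JN,San}. For a fixed norm, lower density bounds follow from the anisotropic Michael--Simon inequality \cite{FT,DGPR}. We do not use that inequality: the uniform bound we need comes from a projection estimate of Marstrand type.

Finally, $\Def_\phi(E)\le\|\nabla^\top H^\phi_E\|_{L^1}$ for smooth sets and integrands, and anisotropic surface diffusion dissipates $\Per_\phi$ at the rate $\int|\nabla^\top H^\phi_E|^2$. So Theorem \ref{thm:intro1} applies to every smooth embedded solution that exists for all time, along a suitable sequence of times.

\section{Preliminaries}

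\subsection*{Basic background}

We write $|A|$ for Lebesgue measure and $B_r(x)$ for open balls. Points of $\R^N$ are written $(y,s)\in\R^n\times\R$, and $\pi(y,s)=y$. We put $a^\pm=\max\{\pm a,0\}$. Measures converge weakly if they converge against continuous functions with compact support. For functions of bounded variation we refer to \cite{AFP}.

\begin{miniremark}\label{integrands}
Let $\phi$ be an integrand. Let $\phi^\circ$ be the gauge of $W$, and let $\check\phi(\nu)=\phi(-\nu)$, so that $W^{\check\phi}=-W$. We call $\phi$ \emph{elliptic} if it is $C^2$ away from the origin and $D^2\phi(\nu)$ is positive definite on $\nu^\perp$. In that case $\partial W$ is $C^2$, and $\nabla\phi(\nu)$ is its point with exterior normal $\nu$. Every integrand is a limit of smooth elliptic ones.

Pointwise convergence of integrands is uniform on the sphere. So all integrands below satisfy $\gamma^{-1}|\nu|\le\phi(\nu)\le\gamma|\nu|$ for a fixed $\gamma$. \emph{Unless stated otherwise, constants $C,c>0$ depend only on $n$ and $\gamma$.}

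For a vector measure $\sigma$ we put $\phi(\sigma)=\phi(\mathrm d\sigma/\mathrm d|\sigma|)\,|\sigma|$. This expression is subadditive and weakly lower semicontinuous. We denote by $\mu_{c,r}$ the image of $|r|^n\phi(\nu_W)\HM^n\restrict\partial W$ under $x\mapsto c+rx$. Its mass is $N|r|^n|W|$. For an open set $U\neq\R^N$ we put
\[
d^\phi_U(x)=\min\{\phi^\circ(p-x):p\notin U\}.
\]
This function is Lipschitz, and $\phi(-\nabla d^\phi_U)=1$ a.e.\ in $U$.
\end{miniremark}

\subsection*{First variation and admissible sets}

\begin{miniremark}\label{variation}
Let $\phi$ be elliptic. The first variation of the perimeter is
\[
\delta\Per_\phi(E)(X)=\int_{\partial^*E}\phi(\nu_E)\dv X-\nu_E\cdot DX\,\nabla\phi(\nu_E)\ud\HM^n .
\]
The integrand involves only tangential derivatives of $X$, and it equals $n\phi(\nu_E)$ for $X(x)=x$.

An open set $A$ satisfies \emph{$H^\phi\ge\lambda$ in the viscosity sense} if the following holds. Whenever $p\in\partial A$ and $v$ is a $C^2$ function with $v(p)=0$, $\nabla v(p)\ne0$ and $\{v<0\}\subseteq A$ near $p$, then $\dv(\nabla\phi(\nabla v))(p)\ge\lambda$.
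\end{miniremark}

\begin{miniremark}\label{tame}
A bounded open set $A$ with $\HM^n(\partial A)<\infty$ is \emph{$\phi$-tame} if there is a closed set $S\subseteq\partial A$ with $\HM^n(S)=0$ such that:
\begin{enumerate}
\item near each point of $\partial A\setminus S$, the set $A$ is a rotated subgraph of a $C^1$ function;
\item there is a bounded function $H_A=H^\phi_A$ with $\delta\Per_\phi(A)(X)=\int_{\partial A}H_A\,X\cdot\nu_A\ud\HM^n$ for all $X\in C^1_c(\R^N\setminus S,\R^N)$;
\item $H^\phi\ge-\kappa$ in the viscosity sense for some $\kappa<\infty$.
\end{enumerate}
A tame set $E$ is \emph{$\phi$-admissible} if $\partial E\setminus S$ is dense in $\partial E$, if (b) holds for all $X\in C^1_c(\R^N,\R^N)$, and if $\R^N\setminus\overline E$ satisfies (c) for $\check\phi$. The bounds in (b) and (c) are qualitative and never enter our estimates. The exterior of an admissible set has mean $\check\phi$-curvature $-H_E$. The exterior of $c-rW$, with $r>0$, has mean $\phi$-curvature $-n/r$.
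\end{miniremark}

\begin{remark}\label{rem:class}
Bounded $C^2$ domains are admissible. So are the sets of \cite{San}: there $\phi$ is an elliptic $C^3$ norm, $E$ is bounded, $\HM^n(\overline{\partial^*E}\setminus\partial^*E)=0$ and $\|\delta\Per_\phi(E)\|\le\kappa\,\HM^n\restrict\partial^*E$. Indeed, by \cite[Theorem 2.10, Remark 2.11]{San} such a set has an open representative with $\partial E=\overline{\partial^*E}$, and its first variation has the form (b). Property (a) is Allard's regularity theorem \cite{Allard}; see also \cite{DFT}. Property (c), on both sides, is the maximum principle for varifolds with bounded anisotropic first variation; see \cite{DDH} and \cite[Lemma 4.11]{DKS}.
\end{remark}

\begin{miniremark}\label{schmidt}
By a theorem of Schmidt \cite{Schmidt}, a bounded open set $A$ whose perimeter equals $\HM^n(\partial A)$ is exhausted by smooth sets $A_j\Subset A$ whose perimeters converge to that of $A$. This applies to tame sets. Mollifying and using Reshetnyak's continuity theorem, we find $\omega_j\in C_c^\infty(A,[0,1])$, equal to $1$ on any given compact subset of $A$ for large $j$, such that $\phi(-\nabla\omega_j)\ud x$ converges weakly to $\phi(\nu_A)\HM^n\restrict\partial A$.
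\end{miniremark}

\subsection*{Hausdorff content}

\begin{miniremark}\label{content}
Let $\HM^k_\infty(Q)$ be the infimum of $\sum r_i^k$ over all covers of $Q$ by open balls of radii $r_i$. Thus $\HM^0_\infty(Q)<1$ only if $Q$ is empty. We use two standard facts.

\emph{Cut-offs.} Given finitely many balls in $\R^k$, there is a Lipschitz function $\chi:\R^k\to[0,1]$ that vanishes on the balls, equals $1$ outside the doubled balls, and satisfies $\int|\nabla\chi|\le C\sum r_i^{k-1}$.

\emph{Boxing inequality} (cf.\ \cite{Gustin}, \cite[4.5]{Federer}). If $G\subseteq\R^k$ is bounded and has finite perimeter $P(G)$, then the set of points where $G$ has positive upper density has content $\HM^{k-1}_\infty$ at most $CP(G)$.
\end{miniremark}

\begin{lemma}\label{lem:relbox}
If $A\subseteq\R^N$ is open and $|A\cap B_{2r}|\ge\eps r^N$, then $\HM^n_\infty(\overline B_r\setminus A)\le C_\eps\HM^n_\infty(\partial A\cap\overline B_{2r})$.
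\end{lemma}

\begin{proof}
Cover $\partial A\cap\overline B_{2r}$ by finitely many open balls with union $O$, and put $s=\sum r_i^n$. We may assume that $s/r^n$ is so small that $|O|\le\eps r^N/2$. The open set $G=B_{2r}\cap(O\cup(\R^N\setminus\overline A))$ contains $B_{2r}\setminus A$, and its perimeter in $B_{2r}$ is at most $Cs$. The relative isoperimetric inequality gives $|G|\le C_\eps rs$. Hence $P(G\cap B_{r'})\le C_\eps s$ for some $r'\in(r,2r)$, and the boxing inequality applies.
\end{proof}

The next lemma is the potential-theoretic proof of Marstrand's theorem (cf.\ \cite[Chapters 8, 9]{Mattila}) in scale-invariant form. We write $\pi_e$ for the orthogonal projection onto $e^\perp$.

\begin{lemma}\label{lem:marstrand}
Let $n\ge2$, let $Q\subseteq\R^N$ be compact and let $\HM^n(S)=0$. Then for some unit vector $e$
\[
\HM^n_\infty(Q)^{(n-1)/n}\le C\,\HM^{n-1}_\infty(\pi_e(Q\setminus S)).
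\]
\end{lemma}

\begin{proof}
Frostman's lemma gives a measure $\sigma$ on $Q$ of mass $M\ge c\HM^n_\infty(Q)$ with $\sigma(B_r(x))\le r^n$ for all balls. In particular $\sigma(S)=0$. Splitting the integral at distance $M^{1/n}$ gives $\iint|x-x'|^{1-n}\ud\sigma\ud\sigma\le CM^{1+1/n}$. The average of $|\pi_ev|^{1-n}$ over $e$ is $C|v|^{1-n}$, so for some $e$ the image $\sigma'$ of $\sigma$ under $\pi_e$ satisfies the same bound. Therefore $\int|y-y'|^{1-n}\ud\sigma'(y')\le CM^{1/n}$ for all $y$ in a set carrying half of $\sigma'$. A ball of radius $r$ that meets this set has $\sigma'$-measure at most $CM^{1/n}r^{n-1}$. Hence every cover of $\pi_e(Q\setminus S)$ satisfies $\sum r_i^{n-1}\ge cM^{1-1/n}$.
\end{proof}

The following is a filling inequality for content, in the spirit of \cite{LLNR}. We give a direct proof.

\begin{lemma}\label{lem:loops}
Let $Z\subseteq\R^N$ be compact with $\HM^{n-1}_\infty(Z)<\delta\le1$. Then $Z$ is covered by finitely many balls with $\sum r_i^{n-1}\le C\delta$, such that every loop outside these balls is contractible in $\R^N\setminus Z$.
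\end{lemma}

\begin{proof}
If $n=1$ then $Z$ is empty, so let $n\ge2$. Cover $Z$ by finitely many balls $B_i$ with $\sum r_i^{n-1}<\delta$, and let $\eps=\eps(n)$ be small. Call a closed dyadic cube $Q$ of side $\ell$ \emph{heavy} if
\[
\textstyle\sum\{r_i^{n-1}: r_i\le\ell,\ B_i\cap5Q\ne\varnothing\}>\eps\ell^{n-1}.
\]
There are finitely many heavy cubes, and the balls in this sum lie in $9Q$. Vitali's lemma, applied to the cubes $9Q$, covers all heavy cubes by balls whose radii have $(n-1)$-th powers summing to at most $C\delta/\eps$. We add the balls $(1+5\sqrt N)B_i$ to this family. If a dyadic cube $Q$ is not contained in the union, then it is not heavy, and every $B_i$ that meets $5Q$ has $r_i\le\ell$.

Let $\Gamma$ be a loop outside the union. Consider the dyadic cubes that meet $\Gamma$ and have side between $\ell_0$ and $\ell_1$, where $\ell_0$ is much smaller than the distance from $\Gamma$ to $Z$ and $\ell_1$ exceeds the diameter of $\Gamma$. Call two of them \emph{adjacent} if they intersect and their sides differ by a factor at most $2$. Choose a point $x_Q$ in each cube, uniformly and independently.

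Three pairwise adjacent cubes $Q,Q',Q''$, not necessarily distinct, give a triangle in $5Q$. Each fixed convex combination of its vertices has a probability density bounded by $C\ell^{-N}$. If the triangle meets $B_i$, then a set of barycentric coordinates of area at least $c(r_i/\ell)^2$ is mapped into $2B_i$. By Fubini's theorem this has probability at most $C(r_i/\ell)^{n-1}$. So the triangle meets $Z$ with probability at most $C\eps$. Each of these events is independent of the family of all others, apart from a number bounded in terms of $n$. By the Lov\'asz local lemma \cite[Chapter 5]{AS}, the points can be chosen so that no triangle meets $Z$.

Divide $\Gamma$ by points $p_j$ into arcs of diameter less than $\ell_0$. Let $Q_j^0\subseteq Q_j^1\subseteq\cdots$ be the cubes of sides $\ell_0,2\ell_0,\dots,\ell_1$ containing $p_j$, and let $\Gamma_k$ be the closed polygon through the points $x_{Q_j^k}$. In $\R^N\setminus Z$, the loop $\Gamma$ is homotopic to $\Gamma_0$. The cubes $Q_j^k,Q_{j+1}^k,Q_j^{k+1},Q_{j+1}^{k+1}$ are pairwise adjacent, so the triangles give a homotopy from $\Gamma_k$ to $\Gamma_{k+1}$. At the last level all cubes are pairwise adjacent, and the triangles contract the polygon.
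\end{proof}

\section{First sheets of tame sets}

In this section $\phi$ is elliptic, $A$ is $\phi$-tame with singular set $S$, and $K=\R^N\setminus A$. Inequalities between distributions are tested with non-negative functions.

\begin{lemma}\label{lem:sheet}
Let $D\subseteq\R^n$ be open with $D\times\{t\}\subseteq A$. Define
\[
u(y)=\min\{s>t:(y,s)\in K\},\qquad G=\{(y,s):y\in D,\ s>u(y)\}.
\]
For a.e.\ $y\in D$, let $z(y)$ and $H(y)$ be the values of $\nabla\phi(\nu_A)$ and $H_A$ at $(y,u(y))$. Then $G$ has locally finite perimeter in $D\times\R$, and
\begin{equation}\label{eq:sheet}
\dv(\one_Gz)\ge H\one_G+\phi(D\one_G)\quad\text{in }D\times\R.
\end{equation}
\end{lemma}

\begin{proof}
The function $u$ is bounded and lower semicontinuous. The union of $S$ and the regular boundary points with horizontal normal is compact, and its projection is null by the area formula. Let $D_0$ be the complement of this projection in $D$. On the open set $D_0$ the function $u$ is $C^1$, we have $z=\nabla\phi(-\nabla u,1)$, and \ref{tame}(b) gives $\dv z=H$. So \eqref{eq:sheet} holds with equality in $D_0\times\R$.

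Fix an open set $D'\Subset D$ and put $u_\eps(y)=\min\{u(y')+|y-y'|^2/\eps:y'\in\overline{D'}\}$ and $z_\eps=\nabla\phi(-\nabla u_\eps,1)$. We work on a compact subset of $D'$, with $\eps$ so small that the minimizers $y'$ lie in $D'$. The function $u_\eps$ is semiconcave. A polynomial touching it from below has a translate touching $u$ from below. Hence \ref{tame}(c) gives $\dv z_\eps\ge-\kappa$ wherever $u_\eps$ is twice differentiable. This inequality also holds in the sense of distributions: for the mollifications of $u_\eps$ the corresponding divergences are bounded below and converge a.e., so Fatou's lemma applies.

Let $\beta$ be smooth, non-negative and non-decreasing. Then $w=\beta(s-u_\eps(y))$ satisfies $z_\eps\cdot\nabla w=\phi(\nabla w)$, and so
\[
\dv(wz_\eps)\ge-\kappa w+\phi(\nabla w).
\]
As $\eps\to0$ we have $u_\eps\to u$ pointwise and $\nabla u_\eps\to\nabla u$ a.e.\ in $D_0$. Let $\eps\to0$, and then let $\beta\to\one_{(0,\infty)}$. By lower semicontinuity, $\dv(\one_Gz)-\phi(D\one_G)+\kappa\one_G$ is a non-negative measure. It equals $(H+\kappa)\one_G$ on $D_0\times\R$, whose complement is Lebesgue null. This proves \eqref{eq:sheet}.
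\end{proof}

For $e\neq0$ and $x\in A$, let $\ell_e(x)=\min\{t>0:x+te\in K\}$. Let $H_e(x)$ be the value of $H_A$ at the exit point $x+\ell_e(x)e$. By Fubini's theorem and the area formula,
\begin{equation}\label{eq:fubini}
\int_{A\cap B_R}(\lambda-H_e)^+\ud x\le2R\int_{\partial A}(\lambda-H_A)^+\ud\HM^n .
\end{equation}

\begin{lemma}\label{lem:max}
Let $e_1,\dots,e_l$ be non-zero vectors, $w=\max_i\exp(-\ell_{e_i})$ and $a=\min_iH_{e_i}$. Then there is a measurable field $z:A\to W$ such that
\begin{equation}\label{eq:calibrated}
\dv(w^kz)\ge aw^k+\phi(Dw^k)\quad\text{in $A$, for every real }k\ge0 .
\end{equation}
\end{lemma}

\begin{proof}
Let first $l=1$, and take $e_1$ to point upwards. Near a point of $A$ we have $\ell_{e_1}=(u(y)-s)/|e_1|$ with $u$ as in Lemma \ref{lem:sheet}. For $k>0$ and $b=k/|e_1|$ this gives
\[
w^k(y,s)=\int_0^\infty b\exp(-bt)\one_G(y,s+t)\ud t.
\]
So \eqref{eq:calibrated} follows by averaging \eqref{eq:sheet} over vertical translations. The case $k=0$ follows in the limit.

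In general, let $w_i$ and $z_i$ belong to $e_i$. For $q\ge k$ with $q>0$, put $v=\sum w_i^q$ and $Y=\sum w_i^qz_i$. Then $v$ is bounded away from zero, $Y/v\in W$, and $\dv Y\ge av+\phi(Dv)$. The mollifications satisfy $Y_\eps/v_\eps\in W$ and $\dv Y_\eps\ge(av)_\eps+\phi(\nabla v_\eps)$. With $\alpha=k/q\le1$ we obtain
\begin{align*}
\dv(v_\eps^{\alpha-1}Y_\eps)
&\ge v_\eps^{\alpha-1}\bigl[(av)_\eps+\phi(\nabla v_\eps)-(1-\alpha)\nabla v_\eps\cdot Y_\eps/v_\eps\bigr]\\
&\ge v_\eps^{\alpha-1}(av)_\eps+\phi(\nabla v_\eps^\alpha).
\end{align*}
Let $\eps\to0$ and then $q\to\infty$. Since $v^{1/q}\to w$ uniformly, any weak$^*$ limit $z$ of $Y/v$ satisfies \eqref{eq:calibrated}.
\end{proof}

We next show that a shadow of small area has small $(n-1)$-dimensional content. Let $D_\rho$ be the closed ball of radius $\rho$ about the origin of $\R^n$.

\begin{lemma}\label{lem:shadow}
Let $\rho>0$, $L\ge0$ and $1\le p<\infty$. Put
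\[
\mathcal C=D_{2\rho}\times[-2\rho,L+\rho],\quad V=\pi(K\cap\mathcal C),\quad m=\HM^n_\infty\bigl(K\cap(D_{2\rho}\times[-2\rho,-\rho])\bigr).
\]
Then
\[
\HM^{n-1}_\infty\Bigl(\pi\bigl((K\setminus S)\cap(D_\rho\times[-\rho,L])\bigr)\Bigr)\le C\Bigl(\frac{m+|V|}{\rho}+|V|^{1-1/p}\|H_A^-\|_{L^p(\partial A\cap\mathcal C)}\Bigr).
\]
\end{lemma}

\begin{proof}
Let $m'>m$, and cover the compact set in the definition of $m$ by finitely many open balls $B_i$ with $\sum r_i^n<m'$. For some $t\in(-2\rho,-\rho)$, the balls $B_i$, $i\in I$, that meet $\{s=t\}$ satisfy $\sum_Ir_i^{n-1}\le2m'/\rho$. Let $\chi(y)$ be a cut-off for the balls $\pi(B_i)$, $i\in I$. Let $0\le\xi\le1$ be supported in the interior of $D_{2\rho}\times[L,L+\rho]$, equal to $1$ on $D_{3\rho/2}\times[L+\rho/3,L+2\rho/3]$, and satisfy $|\nabla\xi|\le C/\rho$.

We apply Lemma \ref{lem:sheet} with $D=\{y\in\Int D_{2\rho}:(y,t)\in A\}$ and the test function $\zeta=\chi\xi$. Since $G\cap\spt\zeta\subseteq V\times[L,L+\rho]$, H\"older's inequality gives
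\[
|D(\zeta\one_G)|(\R^N)\le C\int_G|\nabla\zeta|+\zeta H^-\le C\rho M,\qquad M:=\frac{m'+|V|}{\rho}+|V|^{1-1/p}\|H^-_A\|_{L^p(\partial A\cap\mathcal C)}.
\]
By slicing and the coarea formula, there are $s\in(L+\rho/3,L+2\rho/3)$ and $b\in(0,1)$ such that $G'=\{y:(\zeta\one_G)(y,s)>b\}$ has perimeter at most $CM$ in $\R^n$.

Let $x\in(K\setminus S)\cap(D_\rho\times[-\rho,L])$ with $\pi(x)\notin\bigcup_I\pi(3B_i)$. The set $K$ contains a small open cone with vertex $x$. Near $\pi(x)$ the projection of this cone lies in $G'$, so $G'$ has positive upper density at $\pi(x)$. The boxing inequality in $\R^n$ completes the proof.
\end{proof}

\begin{lemma}\label{lem:density}
Put $\Theta_A(x,\rho)=\rho^{-n}\HM^n_\infty(\overline B_\rho(x)\setminus A)$. Then, with norms taken on $\partial A\cap B_{3\rho}(x)$,
\begin{align}
\Theta_A(x,\rho)&\le C\bigl(\Theta_A(x,3\rho)+\rho^{1-n}\|H_A^-\|_{L^1}\bigr)^{1+1/n},\label{eq:dens1}\\
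\Theta_A(x,\rho)&\le C\,\Theta_A(x,3\rho)\bigl(\Theta_A(x,3\rho)^{1/n}+\|H_A^-\|_{L^n}\bigr).\label{eq:densn}
\end{align}
\end{lemma}

\begin{proof}
We may assume that the bracket on the right is small, since $\Theta_A(x,\rho)\le\min\{1,3^n\Theta_A(x,3\rho)\}$. Apply Lemma \ref{lem:shadow} with origin $x$ and $L=\rho$. Then $\mathcal C\subseteq B_{3\rho}(x)$ and $m+|V|\le C\rho^n\Theta_A(x,3\rho)$. If $n=1$, that lemma shows that $K\cap\overline B_\rho(x)$ is empty. If $n\ge2$, we choose the vertical direction by Lemma \ref{lem:marstrand} and obtain
\[
\Theta_A(x,\rho)^{(n-1)/n}\le C\Theta_A(x,3\rho)+C\rho^{1-n/p}\,\Theta_A(x,3\rho)^{1-1/p}\|H_A^-\|_{L^p}.
\]
Take $p=1$ and $p=n$, and use $n/(n-1)\ge1+1/n$.
\end{proof}

The last lemma of this section is the argument of Montiel and Ros \cite{MR} for viscosity supersolutions. For $t>1$ and $a\in\R$ we write $a_t=1-t(1-a)$.

\begin{lemma}\label{lem:expansion}
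Let $\psi$ be a smooth elliptic integrand. Let $U$ be a bounded open set with $H^\psi\ge n$ in the viscosity sense, and let $d=d^\psi_U$. Then $d\le1$. Moreover, if $t>1$, $1-1/t<a\le b\le1$ and $Q\subseteq\{a\le d\le b\}$ is compact, then
\[
t^N|Q|\le\bigl|\{a_t\le d\le b_t\}\cap\bigl(Q+(a-a_t)W^\psi\bigr)\bigr|.
\]
\end{lemma}

\begin{proof}
The function $d$ is locally semiconcave in $U$. Let $x\in U$ be a point where it is twice differentiable, and put $z=\nabla\psi(-\nabla d)$. The nearest point to $x$ outside $U$ is $p=x+d(x)z(x)$. Let $\kappa_i$ be the eigenvalues of $Dz(x)$ on $\nabla d(x)^\perp$, which are real. Since $d\le\psi^\circ(p-\cdot)$ with equality at $x$, we have $1+d(x)\kappa_i\ge0$.

Let $q$ be the second order Taylor polynomial of $d$ at $x$, minus $\eps|\cdot-x|^2$. Then $q\le d$ near $x$, and the hypersurface $M=\{q=d(x)\}$ has principal $\psi$-curvatures $\kappa_i^\eps>\kappa_i$ at $x$. The map $(x',s)\mapsto x'+s\nabla\psi(-\nabla q(x'))$ on $M\times\R$ is a diffeomorphism near $(x,d(x))$, and it sends $\{s<d(x)\}$ into $U$. So the parallel hypersurface $\{s=d(x)\}$ touches $\partial U$ from inside at $p$. Its principal curvatures there are $k_i=\kappa_i^\eps/(1+d(x)\kappa_i^\eps)$, and therefore $\sum k_i\ge n$.

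The function $J(s)=\prod(1-sk_i)^{1/n}$ is positive and concave on $[0,d(x)]$, with $J(0)=1$ and $J'(0)\le-1$. Hence $d(x)<1$, and $J(s)/(1-s)$ is non-increasing. In particular $d\le1$ everywhere. If $x\in Q$, then $\sigma=(t-1)(1-d(x))$ lies in $(0,d(x))$, and
\[
\prod(1+\sigma\kappa_i^\eps)=\Bigl(\frac{J(d(x)-\sigma)}{J(d(x))}\Bigr)^n\ge\Bigl(\frac{1-d(x)+\sigma}{1-d(x)}\Bigr)^n=t^n .
\]
Letting $\eps\to0$, we see that the approximate Jacobian of $\Phi(x)=x+(t-1)(1-d(x))z(x)$, which equals $t\prod(1+\sigma\kappa_i)$, is at least $t^N$ a.e.\ in $Q$.

We have $d(\Phi(x))=d(x)_t$. By the strict convexity of $W^\psi$, the point $\Phi(x)$ has $p$ as its only nearest point. So $\Phi(x)$ determines $x$, and the area formula gives the claim.
\end{proof}

\section{Main results}

From now on, $\phi_h$ are elliptic integrands converging pointwise to an integrand $\phi$, and $W=W^\phi$. We begin with a Heintze--Karcher inequality for limits, which needs only a one-sided bound on the curvature.

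\begin{lemma}\label{lem:HK}
Let $\lambda>0$, and let $A_h$ be $\phi_h$-tame sets with
\[
\sup_h\HM^n(\partial A_h)<\infty,\qquad\int_{\partial A_h}(\lambda-H_{A_h})^+\ud\HM^n\to0 .
\]
Then, along a subsequence, $\phi_h(\nu_{A_h})\HM^n\restrict\partial A_h$ converges weakly to a finite measure $\mu$, the sets $A_h$ converge in $L^1_{\rm loc}$ to an open set $\Omega$, and the following statements hold.
\begin{enumerate}
\item $x\in\Omega$ if and only if $\HM^n_\infty(\overline B_r(x)\setminus A_h)\to0$ for some $r>0$. This remains true along every further subsequence.
\item $N\lambda|\Omega|\le n\mu(\R^N)$.
\item If equality holds in (b), there is a finite set $X$ such that, with $r=n/\lambda$, the set $\Omega$ is the disjoint union of the sets $c+\Int(rW)$, $c\in X$, and $\mu=\sum_{c\in X}\mu_{c,r}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By scaling we assume $\lambda=n$.

\emph{Step 1: the set $\Omega$.} Choose a subsequence along which the measures converge, $A_h\to A$ in $L^1_{\rm loc}$, and $\HM^n_\infty(\overline B\setminus A_h)$ converges for every ball $B$ with rational centre and radius. Let $\Omega$ be the union of those balls for which the limit is zero. Then (a) holds and $|\Omega\setminus A|=0$. Also $|A|<\infty$ by the isoperimetric inequality.

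Almost every $x\in A$ is a density point of $A$ with $\mu(\overline B_r(x))=o(r^n)$. Fix such a point and put $\Theta=\limsup_h\Theta_{A_h}$. By Lemma \ref{lem:relbox}, $\Theta(x,r)\to0$ as $r\to0$. By \eqref{eq:dens1}, $\Theta(x',\rho)\le C\Theta(x',3\rho)^{1+1/n}$ for all $x'$ and $\rho$. So, for small $r$, the numbers $\Theta(x',3^{-j}r)$ decay faster than every geometric sequence, uniformly for $x'\in\overline B_r(x)$. Covering $\overline B_r(x)$ by $C3^{jN}$ balls of radius $3^{-j}r$ and letting $j\to\infty$, we find $\Theta(x,r)=0$. Thus $x\in\Omega$, and $A_h\to\Omega$ in $L^1_{\rm loc}$.

\emph{Step 2: a limit field.} Let $e_1,e_2,\dots$ be dense in $\partial W$ and fix $l$. Let $w_h$, $a_h$, $z_h$ be given by Lemma \ref{lem:max} for $A_h$ and $e_1,\dots,e_l$. We extend $w_h$ and $z_h$ by zero. By \eqref{eq:fubini}, $(n-a_h)^+\one_{A_h}\to0$ in $L^1_{\rm loc}$.

Let $\zeta\ge0$ be Lipschitz with compact support in $\Omega$. By (a) and \ref{content}, there are cut-offs $\chi_h$ such that $\zeta\chi_h$ has compact support in $A_h$ and $1-\chi_h\to0$ in $W^{1,1}$. Testing \eqref{eq:calibrated} with $\zeta\chi_h$ gives
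\[
\int\zeta\ud\phi_h\bigl(D(\chi_hw_h^k)\bigr)+n\int\zeta w_h^k\le-\int w_h^kz_h\cdot\nabla\zeta+o(1).
\]
By $BV$ compactness we may assume that $w_h\to w^{(l)}$ in $L^1_{\rm loc}(\Omega)$ and that $z_h\to z^{(l)}$ weakly$^*$, for every $l$.

Now let $\xi\in C^1_c(\R^N)$ with $\xi\ge\zeta$, and take $\omega_j$ from \ref{schmidt} for $A_h$. The distribution $\dv z_h+a_h^-$ is non-negative in $A_h$. We test it with $\xi\omega_j-\zeta\chi_h$, which is non-negative for large $j$, and use $-z_h\cdot\nabla\omega_j\le\phi_h(-\nabla\omega_j)$. Letting $j\to\infty$ gives
\[
\int z_h\cdot\nabla(\xi-\zeta\chi_h)\le\int_{\partial A_h}\xi\,\phi_h(\nu_{A_h})\ud\HM^n+\int_{A_h}\xi a_h^- .
\]
In the last two displays we let $h\to\infty$ and then $l\to\infty$. We obtain the function $w=\sup_lw^{(l)}$ and a field $z$, with values in $W$ and vanishing outside $\Omega$, such that
\begin{align}
\dv(w^kz)&\ge nw^k+\phi(Dw^k)\quad\text{in $\Omega$, for all }k\ge0,\label{eq:limcal}\\
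\int z\cdot\nabla(\xi-\zeta)&\le\int\xi\ud\mu\quad\text{for all $\zeta$, $\xi$ as above.}\label{eq:limbdry}
\end{align}

\emph{Step 3: $w=\exp(-d)$, where $d=d^\phi_\Omega$.} Since $|\Omega|<\infty$, the function $d$ is bounded and $\{d\ge s\}$ is compact for $s>0$. If $t<d(x)$, the segments $[x',x'+te_i]$ with $x'$ near $x$ lie in a compact set $Q\subseteq\Omega$. By (a), the projections of $Q\setminus A_h$ have vanishing measure. Hence $w\le\exp(-d)$ a.e.

By \eqref{eq:limcal} and the Sobolev inequality, $\|\zeta w^k\|_{L^{N/n}}\le C\int w^k|\nabla\zeta|$ with $C$ independent of $k$. Moser's iteration gives, for $B_{2r}\Subset\Omega$ and $k>0$,
\[
\esssup_{B_r}w^k\le Cr^{-N}\int_{B_{2r}}w^k .
\]
Suppose that $x_0\in\Omega$ is a Lebesgue point of $w$ with $w(x_0)<\exp(-d(x_0))$. Taking $k$ large and $r$ small, we find $\eps>0$ and a ball $B\Subset\Omega$ about $x_0$ on which $w\le\exp(-d(x_0)-2\eps)$ a.e. Choose $p\in(x_0+d(x_0)\partial W)\setminus\Omega$, and then $e=e_i$ with $p-d(x_0)e\in B$. The set of points of $B$ that lie outside $A_h$, or have $\ell_e\le d(x_0)+\eps$ for $A_h$, has measure tending to zero.

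Take coordinates with origin $p-d(x_0)e$ in which $e$ points upwards. Choose $\rho$ with $D_{2\rho}\times[-3\rho,0]\subseteq B$ and $5\rho\le\eps|e|$, and put $L=d(x_0)|e|+\rho$. We apply Lemma \ref{lem:shadow} to $A_h$. There $m\to0$ by (a). Also $|V|\to0$, because $V\times[-3\rho,-2\rho]$ lies in the small set just described. So $(D_\rho\times[-\rho,L])\setminus A_h$ is contained, up to an $\HM^n$-null set, in the cylinder over a set whose content $\HM^{n-1}_\infty$ tends to zero. Its content $\HM^n_\infty$ therefore tends to zero. By (a) this gives $p\in\Omega$, a contradiction.

\emph{Step 4: the level sets of $d$.} By \eqref{eq:limcal} with $k=0$, $\sigma=\dv z$ is a measure on $\Omega$ with $\sigma\ge n\ud x$. Taking absolutely continuous parts in \eqref{eq:limcal} and letting $k\to\infty$, we get $-z\cdot\nabla d=\phi(-\nabla d)=1$ a.e. Thus $\int\beta(d)\ud\sigma=\int\beta'(d)\ud x$ for Lipschitz functions $\beta$ vanishing near $0$. With $p(s)=\sigma(\{d>s\})$, the coarea formula gives
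\[
|\{a<d<b\}|=\int_a^bp(s)\ud s,\qquad p(s)=\Per_\phi(\{d>s\})\quad\text{for a.e.\ }s>0 .
\]
Let $\beta:[0,\infty)\to[0,1]$ be non-decreasing and Lipschitz with $\beta(0)=0$. Inserting $\zeta=\xi\beta((d-\eps)^+)$ in \eqref{eq:limbdry} and letting $\eps\to0$, we find
\begin{equation}\label{eq:content}
\int_\Omega\xi\beta'(d)\ud x\le\int\xi\ud\mu+C\int_\Omega(1-\beta(d))|\nabla\xi|\ud x\quad\text{for }0\le\xi\in C^1_c(\R^N).
\end{equation}
Letting $\xi\uparrow1$ with $\sup|\nabla\xi|\to0$ shows that $p\le\mu(\R^N)$.

Fix $s>0$ with $p(s)=\Per_\phi(\{d>s\})$, and let $\{d>s\}\subseteq F\subseteq\{d>s/2\}$. The integral of a mollification of $\one_F$ against $\sigma$ is at most $\Per_\phi(F)$. These mollifications tend to $1$ on the open set $\{d>s\}$, and $\sigma-n\ud x\ge0$. Hence
\begin{equation}\label{eq:outward}
\Per_\phi(F)\ge\Per_\phi(\{d>s\})+n\,|F\setminus\{d>s\}|.
\end{equation}

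\emph{Step 5: regularization.} Let $\psi_j\to\phi$ be smooth elliptic integrands, and let $0<\lambda'<n$. Let $F_j$ minimize $\Per_{\psi_j}(F)-\lambda'|F|$ among sets with $\{d>s\}\subseteq F\subseteq\{d>s/2\}$. Comparing with $\{d>s\}$ and using \eqref{eq:outward}, we get $|F_j\setminus\{d>s\}|\to0$.

If $B_r(x)$ misses $\{d>s\}$, then $F_j\setminus B_r(x)$ is a competitor. The isoperimetric inequality then gives the usual bound $|F_j\cap B_r(x)|\ge cr^N$, for $r\le c$ and $x$ in the support of $F_j$. So for large $j$ this support lies in $\{d>3s/4\}$. Let $U_j$ be the largest open set contained in $F_j$ up to a null set. Then $\{d>s\}\subseteq U_j\subseteq\{d>3s/4\}$.

We claim that $H^{\psi_j}\ge\lambda'$ for $U_j$ in the viscosity sense. Suppose $v$ is a test function at $p\in\partial U_j$ that violates this. Put $\tilde v=v+|\cdot-p|^4$, and take $r$ so small that $\dv\nabla\psi_j(\nabla\tilde v)<\lambda'$ in $B_r(p)$. Let $G=B_r(p)\cap\{\tilde v<r^4/2\}$. Then $G\setminus F_j$ has positive measure and, up to a null set, lies in a compact subset of $B_r(p)$. The divergence theorem gives $\Per_{\psi_j}(F_j\cup G)-\Per_{\psi_j}(F_j)<\lambda'|G\setminus F_j|$, which contradicts minimality.

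So Lemma \ref{lem:expansion} applies to $U_j$ and the integrand $(n/\lambda')\psi_j$. Along a diagonal sequence with $j\to\infty$, $\lambda'\to n$ and $s\to0$, the corresponding distance functions converge uniformly to $d$. We conclude that $d\le1$ and that, for $t>1$ and $1-1/t<a\le b\le1$,
\begin{equation}\label{eq:expansion}
t^N|\{a\le d\le b\}|\le\bigl|\{a_t\le d\le b_t\}\cap\bigl(\{d\ge a\}+(a-a_t)W\bigr)\bigr|.
\end{equation}

\emph{Step 6: conclusion.} By \eqref{eq:expansion}, $t^N\int_a^bp\le t(b-a)\mu(\R^N)$. Letting $b\downarrow a$ and $t\uparrow1/(1-a)$, we obtain $p(a)\le(1-a)^n\mu(\R^N)$ for a.e.\ $a$. Integration gives (b).

Suppose equality holds. Then $|\{d\ge a\}|=(1-a)^N|\Omega|$ for $0<a\le1$. Put $X=\{d=1\}$ and let $0<s<1$. We use \eqref{eq:expansion} with $b=1$ and $t=s/(1-a)$, and let $a\uparrow1$. This gives $|X+sW|\ge s^N|\Omega|$. Since $X+sW\subseteq\{d\ge1-s\}$, we have $|X+sW|=s^N|\Omega|$.

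Taking $s$ small shows that $X$ is finite and has $|\Omega|/|W|$ elements. Taking $s$ close to $1$ shows that the bodies $c+W$, $c\in X$, have disjoint interiors. The open set $\{d>1-s\}\setminus(X+sW)$ is null, hence empty. Therefore $\Omega=X+\Int W$, and $d=1-\phi^\circ(\cdot-c)$ on $c+W$. Finally, \eqref{eq:content} with $\beta(t)=\min\{t/s,1\}$ and $s\to0$ gives $\mu\ge\sum_{c\in X}\mu_{c,1}$. Both measures have mass $N|\Omega|$, so they are equal.
\end{proof}

We now cut the boundaries. In \ref{pieces}--\ref{lem:laminar}, the sets $E_h$ are $\phi_h$-admissible, $\Sigma_h=\partial E_h$ has bounded area, $\nu_h=\nu_{E_h}$ and $H_h=H^{\phi_h}_{E_h}$.

\begin{miniremark}\label{pieces}
A sequence $T$ of Borel sets $T_h\subseteq\Sigma_h$ is a \emph{piece} if there are compact sets $Z_h$ with $\HM^{n-1}_\infty(Z_h)\to0$ such that $T_h\setminus Z_h$ is open and closed in $\Sigma_h\setminus Z_h$. Intersections and differences of pieces are pieces. With $e$ the upward unit vector, we define for a.e.\ $x$ the \emph{winding number}
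\[
\vartheta_{T_h}(x)=\sum_{p\in T_h\cap(x+(0,\infty)e)}\sign(\nu_h(p)\cdot e).
\]
It is additive in $T$, and
\begin{equation}\label{eq:growth}
\int_{B_R}|\vartheta_{T_h}|\le2R\,\HM^n(T_h).
\end{equation}

By Lemma \ref{lem:loops}, for large $h$ the set $Z_h$ lies in a finite union $O_h$ of bodies $c_i-r_iW^{\phi_h}$ with $r_i>0$ and $\sum r_i^{n-1}\to0$, and loops outside $O_h$ are contractible in $\R^N\setminus Z_h$. Enlarging the radii slightly, we may assume that the boundaries of these bodies meet $\Sigma_h$ and each other in $\HM^n$-null sets. Let $U_h$ be the unbounded component of $\R^N\setminus O_h$.

Consider integer-valued functions that equal $\one_{E_h}$ plus a constant near each point of $T_h$, and are constant near every other point. In $\R^N\setminus Z_h$ such functions exist locally and are unique up to an additive constant. By monodromy there is exactly one, $\theta_h$, that is defined on $U_h$ and vanishes near infinity. It agrees with $\vartheta_{T_h}$ a.e.\ on the vertical lines that miss $O_h$, and $|\pi(O_h)|\to0$.

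For $j\in\mathbf Z$ put
\[
A_h^j=\{x\in U_h:\theta_h(x)\ge j\},\qquad T_h^j=U_h\cap\partial A_h^j .
\]
The set $A^j_h$ is open, and $T_h^j$ consists of the points of $T_h\cap U_h$ near which $\theta_h=\one_{E_h}+j-1$. So the $T^j$ are disjoint pieces contained in $T$, and $\partial A_h^j\subseteq T_h^j\cup\partial O_h$.

For $j\ge1$ the set $A_h^j$ is $\phi_h$-tame, with curvature $H_h$ on $T_h^j$ and $-n/r_i$ on the boundary of the $i$-th body. Indeed, near $T^j_h$ it coincides with $E_h$, and at a point of $\partial O_h$ every test domain lies outside a body through that point. The same holds for the intersection of $A_h^0$ with the interior of a large Wulff shape. The contribution of $\partial O_h$ to the integral of $1+|H|$ is at most $C\sum(r_i^n+r_i^{n-1})$, which tends to zero.
\end{miniremark}

\begin{lemma}\label{lem:piece}
Let $T$ be a piece with $\int_{T_h}(\lambda-H_h)^+\ud\HM^n\to0$ for some $\lambda>0$. Along a subsequence, $\phi_h(\nu_h)\HM^n\restrict T_h$ converges weakly to a measure $\mu_T$, and $\vartheta_{T_h}$ converges locally in measure to a function $\theta_T\ge0$. Moreover,
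\begin{equation}\label{eq:pieceHK}
N\lambda\int\theta_T\le n\mu_T(\R^N).
\end{equation}
If equality holds, then $\theta_T=\sum_c\one_{c+rW}$ and $\mu_T=\sum_c\mu_{c,r}$, where $r=n/\lambda$ and $c$ runs through a finite list of points.
\end{lemma}

\begin{proof}
The set $K_h=\R^N\setminus A_h^0$ is compact. Take an open ball $D\supseteq\pi(K_h)$ and heights $t$ below and $t'$ above $K_h$. We apply Lemma \ref{lem:sheet} to the intersection of $A^0_h$ with the interior of a Wulff shape so large that it contains $D\times[t,t'+2]$. In $D\times(t',t'+1)$ the set $G$ is the cylinder over $\pi(K_h)$. We test \eqref{eq:sheet} with $\zeta(y)\xi(s)$, where $\zeta=1$ near $\pi(K_h)$ and $\xi$ is supported in $(t',t'+1)$. Since $z$ does not depend on $s$, the left side vanishes, and so $\int_{\pi(K_h)}H\ud y\le0$. Hence
\[
\lambda|\pi(K_h)|\le\int_{\partial K_h}(\lambda-H)^+\ud\HM^n\to0 .
\]
Thus the negative part of $\vartheta_{T_h}$ tends to zero locally in measure.

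Now apply Lemma \ref{lem:HK} to $A_h^j$ for each $j\ge1$. We obtain open sets $\Omega^j$ and measures $\mu^j=\mu_{T^j}$ with $\sum_j\mu^j\le\mu_T$. In view of \eqref{eq:growth}, $\vartheta_{T_h}$ converges locally in measure to $\theta_T=\sum_j\one_{\Omega^j}$. Summing Lemma \ref{lem:HK}(b) over $j$ gives \eqref{eq:pieceHK}. In case of equality we have $\mu_T=\sum_j\mu^j$, and Lemma \ref{lem:HK}(c) applies to every $j$.
\end{proof}

\begin{miniremark}\label{tight}
If equality holds in \eqref{eq:pieceHK}, we call $T$ \emph{tight}, and we call the bodies $c+rW$ its \emph{bubbles}. They are determined by $\theta_T$, with multiplicities, because convolution with $\one_{rW}$ is injective on compactly supported measures.

We used only local properties of $E_h$. So everything applies equally to the exteriors $\R^N\setminus\overline{E_h}$ and the integrands $\check\phi_h$. This treats the pieces with $\lambda<0$ and $\int_{T_h}(H_h-\lambda)^+\to0$. For these $\theta_T\le0$, inequality \eqref{eq:pieceHK} holds as written, and equality gives $\theta_T=-\sum_c\one_{c+rW}$ and $\mu_T=\sum_c\mu_{c,r}$ with $r=n/\lambda$.
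\end{miniremark}

\begin{lemma}\label{lem:laminar}
Consider the bubbles of finitely many disjoint tight pieces, with arbitrary non-zero values of $\lambda$. Any two of them are nested or have disjoint interiors.
\end{lemma}

\begin{proof}
We may pass to subsequences freely. Suppose a tight piece is the disjoint union of two pieces. Both satisfy \eqref{eq:pieceHK}, and both sides of that inequality are additive. So both are tight, and they share out the bubbles. After finitely many such splittings we may assume that each given piece $T$ is \emph{irreducible}: $\mu_T\ne0$, and along no subsequence does $T$ split into two pieces with non-zero limit measures.

Let $T$ be irreducible. Write $A_h=A^1_h$ and $\Omega=\Omega^1$, formed from the exteriors if $\lambda<0$. Since $\mu_{T^1}\neq0$, we have $\mu_{T^j}=0$ for $j\ge2$. So the bubbles of $T$ have disjoint interiors, and $\Omega$ is the union of these interiors.

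Let $T'$ be another of the irreducible pieces, with associated sets $A_h'$, $\Omega'$ and $O'_h$. Outside $O_h'$ the set $T_h$ misses $\partial A'_h$. Hence $T\setminus A'$ is a piece, and likewise so is $T'\setminus A$. Moreover,
\[
\partial(A_h\cup A_h')\subseteq(T_h\setminus A_h')\cup(T_h'\setminus A_h)\cup\partial O_h\cup\partial O_h' .
\]
The limit set $\Omega\cup\Omega'$ has positive perimeter. By lower semicontinuity one of the two pieces, say $\tilde T=T\setminus A'$, has a non-zero limit measure. By irreducibility $\tilde T$ has the same bubbles as $T$. So Lemma \ref{lem:HK}, applied to its first level sets $\tilde A_h$, again produces the open set $\Omega$.

Suppose that a point $x\in\Omega'$ lies on the boundary of a bubble of $T$. By Lemma \ref{lem:HK}(a), $\HM^n_\infty(\overline B_{2r}(x)\setminus A_h')\to0$ for some $r>0$. The set $\partial\tilde A_h$ lies outside $A'_h$, except for a part of vanishing area. Thus $\HM^n_\infty(\partial\tilde A_h\cap\overline B_{2r}(x))\to0$, while $|\tilde A_h\cap B_{2r}(x)|$ stays away from zero. Lemma \ref{lem:relbox} and Lemma \ref{lem:HK}(a) give $x\in\Omega$, which is false.

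So the interior of a bubble of $T'$ misses the boundary of every bubble of $T$. Being connected, it lies either inside or outside each of them.
\end{proof}

We can now prove the compactness theorem.

\begin{theorem}\label{thm:main}
Suppose the elliptic integrands $\phi_h$ converge pointwise to an integrand $\phi$, and the sets $E_h$ are $\phi_h$-admissible with $\sup_h\HM^n(\partial E_h)<\infty$ and $\Def_{\phi_h}(E_h)\to0$.

Then there are a subsequence and an at most countable, possibly empty, list of Wulff shapes $W_i=c_i+r_iW$ with $\sum_i|r_i|^n<\infty$, such that:
\begin{enumerate}
\item any two of the $W_i$ are nested or have disjoint interiors;
\item $\one_{E_h}\to\sum_i\sign(r_i)\one_{W_i}$ in $L^1_{\rm loc}(\R^N)$;
\item for every $g\in C_c(\R^N\times\R)$,
\[
\int_{\partial E_h}g\bigl(x,H^{\phi_h}_{E_h}(x)\bigr)\,\phi_h(\nu_{E_h}(x))\ud\HM^n(x)\to\sum_i\int g(x,n/r_i)\ud\mu_{c_i,r_i}(x).
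\]
\end{enumerate}
\end{theorem}

\begin{proof}
Choose $f_h$ and $\eta_h$ for which the integral in \eqref{eq:deficit} tends to zero. Passing to a subsequence, we assume that $E_h\to E$ in $L^1_{\rm loc}$. We also assume that the images of $\phi_h(\nu_h)\HM^n\restrict\Sigma_h$ and $\nu_h\HM^n\restrict\Sigma_h$ under $x\mapsto(x,f_h(x))$ converge weakly to measures $m$ and $\tau$ on $\R^N\times[-\infty,\infty]$. Then $|\tau|\le\gamma m$. Let $\overline m$ be the marginal of $m$ on $[-\infty,\infty]$. Further subsequences will only serve to identify $E$, $m$ and $\tau$.

\emph{Step 1: cutting.} By the coarea formula there are $t_h\in(1/2,3/4)$ such that $\Sigma_h\cap\{\eta_h=t_h\}$ has vanishing $\HM^{n-1}$ measure. The set $\Sigma_h'=\Sigma_h\cap\{\eta_h>t_h\}$ satisfies
\begin{equation}\label{eq:good}
\HM^n(\Sigma_h\setminus\Sigma'_h)+\int_{\Sigma_h'}|H_h-f_h|+|\nabla^\top f_h|\ud\HM^n\to0 .
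\end{equation}

Let $I\subseteq[-\infty,\infty]$ be an interval whose finite endpoints are not atoms of $\overline m$. By the coarea formula there are open intervals $I_h$, with endpoints tending to those of $I$, such that $\Sigma'_h\cap\{f_h\in\partial I_h\}$ has vanishing $\HM^{n-1}$ measure. Then
\[
T_h(I)=\Sigma_h'\cap\{f_h\in I_h\}
\]
is a piece, and $\phi_h(\nu_h)\HM^n\restrict T_h(I)$ and $\nu_h\HM^n\restrict T_h(I)$ converge to $m(\cdot\times I)$ and $\tau(\cdot\times I)$. By slicing theory \cite[4.2.1, 4.3]{Federer}, the levels can be chosen so that $T_h(I)$, oriented by $\nu_h$, is an integral current whose boundary has vanishing mass. A diagonal argument, with intervals $I_h$ that shrink slowly, gives the same statements when $I$ is a single real number.

By the homotopy formula for vertical translations, $D\vartheta_{T_h(I)}+\nu_h\HM^n\restrict T_h(I)$ is given by the half-cylinder over the boundary of this current. So it tends to zero locally in mass. Hence a subsequence of $\vartheta_{T_h(I)}$ converges in $L^1_{\rm loc}$ to an integer-valued function $\theta_I$ with
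\[
D\theta_I=-\tau(\cdot\times I).
\]
By the Sobolev inequality, $\theta_I$ differs from a function in $L^{N/n}$ by a constant, and \eqref{eq:growth} shows that the constant is zero. So $\theta_I$ is determined by $\tau$. Since it is integer-valued,
\begin{equation}\label{eq:iso}
\int|\theta_I|\le\int|\theta_I|^{N/n}\le C\,\overline m(I)^{N/n}.
\end{equation}

\emph{Step 2: the curvature values are discrete.} Let $g\in C^1_c(\R)$. Let $\xi_R(x)=\xi(x/R)$, where $\xi\in C^1_c(\R^N,[0,1])$ equals $1$ on $B_1$. We test the first variation of $E_h$ with $X=\eta_h\,g(f_h)\,\xi_R\,x$. By \ref{variation}, the terms containing derivatives of $\eta_h$ or $f_h$ tend to zero. In the limit,
\[
\Bigl|\,n\int\xi_R(x)g(t)\ud m-\int t\,g(t)\,\xi_R(x)\,x\cdot\mathrm d\tau\Bigr|\le C\int_{\{|x|\ge R\}}|g(t)|\ud m .
\]
By approximation this holds for $g=\one_I$, where $I\subseteq[-b,b]$ is an interval as in Step 1. We write $t=\int_0^b(\one_{\{t>s\}}-\one_{\{t<-s\}})\ud s$, integrate by parts in $x$, and let $R\to\infty$. With \eqref{eq:iso} this gives
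\begin{equation}\label{eq:minkowski}
n\,\overline m(I)=N\int_0^b\!\!\int\bigl(\theta_{I\cap(s,\infty)}-\theta_{I\cap(-\infty,-s)}\bigr)\ud x\ud s\le Cb\,\overline m(I)^{N/n}.
\end{equation}
So either $\overline m(I)=0$ or $\overline m(I)\ge cb^{-n}$. As $\overline m$ is finite, it vanishes near $0$, and on each bounded interval it consists of finitely many atoms.

\emph{Step 3: the bubbles.} Let $\lambda\in\R$ be an atom of $\overline m$. Applying \eqref{eq:minkowski} to an interval that contains no other atom, we get
\[
n\,\overline m(\{\lambda\})=N\lambda\int\theta_{\{\lambda\}}.
\]
By \eqref{eq:good}, $H_h-\lambda\to0$ in $L^1(T_h(\{\lambda\}))$. So $T(\{\lambda\})$ is a tight piece. Let $W_i$ be the list of the bubbles of all these pieces. By Lemma \ref{lem:piece} and \ref{tight},
\[
m\restrict(\R^N\times\R)=\sum_i\mu_{c_i,r_i}\otimes\delta_{n/r_i}.
\]
In particular $\sum_i|r_i|^n<\infty$. Statement (c) follows, because $H_h-f_h\to0$ in measure by \eqref{eq:good}. The pieces of two different atoms are disjoint for large $h$, so (a) follows from Lemma \ref{lem:laminar}.

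\emph{Step 4: large curvatures enclose little volume.} Let $M>0$ be such that $\pm M$ are not atoms of $\overline m$. We have $D\one_E=-\tau(\cdot\times[-\infty,\infty])$ and $|E|<\infty$. Therefore
\[
\one_E=\sum_{|r_i|>n/M}\sign(r_i)\one_{W_i}+\theta_{(M,\infty]}+\theta_{[-\infty,-M)},
\]
since both sides are integrable and have the same derivative. By \eqref{eq:good}, Lemma \ref{lem:piece} and \ref{tight} apply to the last two terms with $\lambda=\pm M$. They bound the $L^1$ norms of these terms by $m(\R^N\times[-\infty,\infty])/M$. Letting $M\to\infty$ proves (b).
\end{proof}

\begin{theorem}\label{thm:hausdorff}
In the situation of Theorem \ref{thm:main}, suppose that the sets $E_h$ are non-empty, lie in a fixed ball, and satisfy
\[
\lim_{M\to\infty}\limsup_{h\to\infty}\int_{\{|H_h|>M\}}|H_h|^n\ud\HM^n=0 .
\]
Then the list $W_i$ is finite and non-empty, and $\partial E_h\to\bigcup_i\partial W_i$ in the Hausdorff distance.
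\end{theorem}

\begin{proof}
By Theorem \ref{thm:main}(c) and the new hypothesis, $\phi_h(\nu_h)\HM^n\restrict\Sigma_h$ converges weakly to $\mu=\sum_i\mu_{c_i,r_i}$. Each $W_i$ contributes $n^nN|W|$ to the lower limit of $\int|H_h|^n\phi_h(\nu_h)$, so the list is finite. Every point of $\spt\mu=\bigcup_i\partial W_i$ is a limit of points of $\Sigma_h$. It remains to show that if $\overline B_{4r}(x)$ misses $\spt\mu$, then $\Sigma_h\cap B_r(x)=\varnothing$ for large $h$.

In $\overline B_{4r}(x)$, both the area of $\Sigma_h$ and the $L^n$ norm of $H_h$ tend to zero. Up to a null set, the limit set either contains this ball or misses it. In the first case put $A_h=E_h$. In the second case let $A_h$ be the part of the exterior of $E_h$ inside a large $\check\phi_h$-Wulff shape, which is $\check\phi_h$-tame.

By Lemma \ref{lem:relbox}, $\Theta_{A_h}(x',r)\to0$ uniformly for $x'\in B_r(x)$. For large $h$, induction with \eqref{eq:densn} gives $\Theta_{A_h}(x',3^{-j}r)\le2^{-j}\Theta_{A_h}(x',r)$ for all $j$. At a regular point $x'$ of $\Sigma_h$, however, $\Theta_{A_h}(x',\rho)$ stays away from zero as $\rho\to0$. So $B_r(x)$ contains no regular point. Since the regular points are dense, it misses $\Sigma_h$.
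\end{proof}

\begin{remark}\label{rem:constant}
Suppose that, besides the hypotheses of Theorem \ref{thm:main}, $H_h\to\lambda>0$ in measure. By (c), all radii equal $n/\lambda$, so there are finitely many Wulff shapes. By (b), their interiors are disjoint. If the sets lie in a fixed ball, then (c) also gives $\Per_{\phi_h}(E_h)\to\sum_i\Per_\phi(W_i)$. With Remark \ref{rem:class}, this recovers \cite[Theorem 4.3]{San}. Under the hypotheses of that theorem, Theorem \ref{thm:hausdorff} applies as well.
\end{remark}

\begin{remark}\label{rem:converse}
For norms $\phi_h$, Theorem \ref{thm:main} characterizes the limit sets. They are exactly the sets of points that lie in an odd number of the $W_i$, where $W_i$ is a list satisfying (a) and $\sum_i|r_i|^n<\infty$.

Necessity is (b), read modulo $2$. For sufficiency, take $r_1\ge r_2\ge\dots>0$ and fix $k$. For small $\eps>0$, the bodies $c_i+(r_i-i\eps)W$, $i\le k$, have pairwise disjoint boundaries. For large $h$ the same is true with $W^{\phi_h}$ in place of $W$. The symmetric difference of these bodies has a $C^2$ boundary with locally constant mean $\phi_h$-curvature. So its deficit is zero, and its area is at most $C\sum_ir_i^n$. A diagonal sequence converges to the given set.
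\end{remark}

\begin{remark}\label{rem:sharp}
The following Euclidean examples show that the hypotheses are needed.

Every bounded open set is a limit of finite unions of balls with disjoint closures. These have zero deficit, so the area bound cannot be dropped.

Next, take the intersection of two distinct overlapping unit balls and round its edge at scale $\eps$. Then $H=n$ outside a set of area $O(\eps)$, on which $|H|\le C/\eps$. So $H\to n$ in measure, and in $L^p$ for every $p<1$. The limit is not of the form (b), because the reduced boundary of a set of that form is, up to a null set, a union of whole spheres. Thus the term $|\nabla^\top\eta|$ cannot be removed from \eqref{eq:deficit}, and the exponent $1$ of $|H-f|$ cannot be lowered.

Finally, for $B_1\setminus\overline B_\eps$ the deficit tends to zero if $n\ge2$, and $H\to n$ in $L^p$ for every $p<n$. The boundaries do not converge to $\partial B_1$. So the exponent $n$ in Theorem \ref{thm:hausdorff} is optimal.
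\end{remark}

\begin{remark}
Our results are qualitative and give no rate of convergence. As in \cite{San}, each single set $E_h$ must have bounded mean curvature. We do not treat sets of finite perimeter whose first variation is merely a measure.
\end{remark}

\end{document}
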